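\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\allowdisplaybreaks

\title{The number and the shape of Newton polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

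\begin{abstract}
We count the Newton polyhedra in $\R^d$ that have exactly $n$ lattice points beneath them, or equivalently the integrally closed monomial ideals of colength $n$ in $d$ variables. In every dimension, we prove that the logarithm of their number is asymptotic to a positive constant times $(n\log^2n)^{\frac{d-1}{d+1}}$. We also show that almost all of them follow an explicit piece of a hyperboloid $x_1\cdots x_d=N$. Finally, we find the order of the largest number of Rees valuations of a monomial ideal of bounded multiplicity, and show that this order is typical.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec:intro}

For integer partitions and for convex lattice polygons, both the number and the typical shape of large objects are well understood. In each case the reason is a generating function in product form, and in each case no such formula is known once the dimension is large. This paper treats Newton polyhedra, which are at the same time higher-dimensional partitions and convex lattice polyhedra. We determine their growth and their shape in all dimensions.

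\subsection{History of counting problems for partitions and lattice polytopes}

The Ferrers diagram of a partition of $n$ is an $n$-element subset of $\N_0^2$ that is closed under decreasing a coordinate. Hardy and Ramanujan \cite{HR} showed that the number $p(n)$ of such sets satisfies
\[
\log p(n)\sim\pi\sqrt{\frac{2n}{3}}\qquad\text{as }n\to\infty.
\]
The analogous subsets of $\N_0^d$ correspond to the monomial ideals of colength $n$ in $d$ variables. Bhatia, Prasad, and Arora \cite{BPA} proved that the logarithm of their number has order $n^{1-\frac1d}$. The existence of a leading constant for all $d$ is the subject of the recent preprint \cite{HDP}.

Convexity lowers the exponent. Motivated by the study of Newton polyhedra, Arnold \cite{Ar} asked for the number of convex lattice polytopes of volume at most $n$ in $\R^d$, up to affine automorphisms of the lattice. After work of Arnold and of Konyagin and Sevastyanov \cite{KS}, the logarithm of this number was shown to have order
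\begin{equation}\label{E:BV}
n^{\frac{d-1}{d+1}}
\end{equation}
by B\'ar\'any and Pach \cite{BP} for $d=2$, and by B\'ar\'any and Vershik \cite{BV} in general. In the plane, B\'ar\'any \cite{Ba}, Sinai \cite{Si}, and Vershik \cite{Ve} found the leading constant and the limit shape for convex lattice polygons in a large square. Their proofs regard a convex chain as a vector partition. This approach extends to zonotopes \cite{BBL}, but not to general polytopes of dimension three or more, whose facets cannot be chosen independently.

\subsection{Newton polyhedra: History and enumeration}

Fix $d\ge2$. A {\it Newton polyhedron} is the convex hull $\Gamma$ of a set $S\subset\N_0^d$ that has finite complement and satisfies $S+\N_0^d=S$. Put $\Gamma^c:=\R_{\ge0}^d\setminus\Gamma$. The {\it colength} of $\Gamma$ is the number of lattice points in $\Gamma^c$, and its {\it covolume} is $\vol(\Gamma^c)$. Newton polyhedra are in bijection with the integrally closed monomial ideals of finite colength in $d$ variables. The bijection preserves the colength, and the multiplicity of the ideal is $d!\vol(\Gamma^c)$ (see \cite{KK,SP}).

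Let $c_d(n)$ be the number of Newton polyhedra of colength $n$, and let $c_d^*(n)$ be the number of those of covolume at most $n$. For instance $c_2(4)=4$, because $(2,2)$ is the only partition of $4$ whose ideal is not integrally closed. Rounding down the coordinates of a point of $\Gamma^c$ gives another point of $\Gamma^c$. Thus the covolume never exceeds the colength, and
\begin{equation}\label{E:compare}
c_d(n)\le c_d^*(n).
\end{equation}

The growth of $c_2(n)$ was studied by Snellman and Paulsen \cite{SP}, who called the corresponding partitions {\it concave}. They compared them with partitions into triangular numbers, which gives $\log c_2(n)\gg n^{\frac13}$. They considered it likely that $n^{\frac13}$ is the true order, as \eqref{E:BV} also suggests. However, \eqref{E:BV} does not apply to Newton polyhedra, since $\Gamma^c$ is not convex and the convex hull of the vertices of $\Gamma$ can have volume of order $n^d$. We know of no published determination of the order of $\log c_d(n)$. Our main result gives an asymptotic formula, which exceeds \eqref{E:BV} by a power of $\log n$.

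\begin{theorem}\label{thm:count}
For every $d\ge2$ there is a constant $0<C_d<\infty$ such that, as $n\to\infty$,
\[
\log c_d(n)\sim\log c_d^*(n)\sim C_d\left(n\log^2n\right)^{\frac{d-1}{d+1}}.
\]
\end{theorem}

\begin{remarks}
{\it 1.} The proof gives
\begin{equation}\label{E:Cd}
C_d=s_d\left(\frac{d}{(d-1)!^2\,(d+1)^{2d-2}}\right)^{\frac1{d+1}},
\end{equation}
where $s_d$ is the entropy of lattice polyhedra near a paraboloid, defined in \eqref{E:sdef}. We do not evaluate $s_d$.

{\it 2.} The main interest lies in the case $d\ge3$. For $d=2$, a Newton polygon is an arbitrary multiset of primitive edge vectors, so product formulas are available. Our proof treats all dimensions at once.
\end{remarks}

\subsection{Asymptotic results for typical Newton polyhedra}

We next describe a polyhedron chosen uniformly among those of colength $n$. Set
\begin{equation}\label{E:N}
N:=(d-1)!\,(d+1)^{d-1}\frac{n}{(\log n)^{d-1}}
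\end{equation}
and
\[
D_n:=\left\{x\in\R^d:\ x_1\cdots x_d\le N\text{ and }x_i\ge n^{\frac1{d+1}}\text{ for all }i\right\}.
\]
The volume of $D_n$ is asymptotic to $n$. We write $\triangle$ for the symmetric difference.

\begin{theorem}\label{thm:shape}
For every $\eps>0$ there is $c>0$ such that, for large $n$, the proportion of Newton polyhedra of colength $n$ with
\[
\vol\left(\Gamma^c\,\triangle\,D_n\right)>\eps n
\]
is at most $\exp(-c(n\log^2n)^{\frac{d-1}{d+1}})$.
\end{theorem}

The following heuristic, which is not used in the proofs, explains both theorems. The hyperboloid $x_1\cdots x_d=N$ passes through about $(\log n)^{d-1}$ dyadic boxes, each of volume about $N$. By \eqref{E:BV}, each box should contribute about $N^{\frac{d-1}{d+1}}$ to the logarithm of the count. Since this is a concave function of the volume, it pays to spread the volume evenly over as many boxes as possible. A box with a side much shorter than $n^{\frac1{d+1}}$ lies in too few lattice hyperplanes to contribute its share, which accounts for the cutoff in $D_n$. Similar logarithms occur for random points in a polytope \cite{BB}, and for the integer hull of the planar region $xy\ge N$, whose number of vertices has order $N^{\frac13}\log N$ \cite{BaBa}.

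The Rees valuations of a monomial ideal of finite colength correspond to the bounded facets of its Newton polyhedron \cite[Section 3]{HS}. Our last result determines their maximal and typical order.

\begin{corollary}\label{cor:facets}
There are constants $a_d,b_d>0$ with the following properties. A Newton polyhedron of covolume at most $n$, where $n\ge2$, has at most $b_d(n\log^2n)^{\frac{d-1}{d+1}}$ bounded facets. The proportion of Newton polyhedra of colength $n$ with at least $a_d(n\log^2n)^{\frac{d-1}{d+1}}$ bounded facets tends to one.
\end{corollary}

Here is an outline of what follows. In Section \ref{sec:area} we encode a Newton polyhedron by the area vectors of its facets, an idea of B\'ar\'any and Vershik \cite{BV}, and obtain an upper bound of the correct order. In Section \ref{sec:lower} we define $s_d$ and prove the lower bound in Theorem \ref{thm:count}, using an equidistribution theorem of Kleinbock and Weiss \cite{KW} to place copies of nearly optimal local configurations along the hyperboloid. Section \ref{sec:upper} gives the matching upper bound and completes the proofs. Section \ref{sec:questions} discusses the constant and two open problems.

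\section{Area vectors and a first upper bound}\label{sec:area}

Throughout we put $k:=d-1$ and $\alpha:=\frac{d-1}{d+1}$. With $N$ as in \eqref{E:N}, let
\[
W:=\frac d{k!}\left(\frac{\log n}{d+1}\right)^k,\qquad M:=N^\alpha W,\qquad \beta:=N^{-\frac\alpha d}.
\]
Then $NW=dn$ and $\beta N^{\frac kd}=N^\alpha$, and
\begin{equation}\label{E:M}
M=d\left(k!\,(d+1)^k\right)^{-\frac2{d+1}}\left(n\log^2n\right)^\alpha.
\end{equation}
Implied constants depend only on $d$. The integer $n$ is taken large in terms of all other fixed parameters, and error terms are uniform in $\Gamma$. Lebesgue measure in $\R^k$ is written $|\cdot|$.

We first show that $c_d(n)$ is monotonic. The injection is of the same kind as the one used for unimodal sequences in \cite[Proposition 4.2]{BJMR}.

\begin{proposition}\label{P:mono}
For $n\in\N_0$ we have $c_d(n+1)\ge c_d(n)$.
\end{proposition}

\begin{proof}
Given $\Gamma$, let $ae_1$ be its first point on the first axis. This is a vertex, so the convex hull $\Gamma'$ of the remaining lattice points of $\Gamma$ does not contain it. Hence $\Gamma'$ is a Newton polyhedron whose colength is larger by one. Its first point on the axis is $(a+1)e_1$, so $\Gamma'$ determines $a$ and $\Gamma$.
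\end{proof}

\subsection{Directions}

A {\it direction} is a vector $u\in\R_{>0}^d$, taken up to scaling. Let $G(u):=(u_1\cdots u_d)^{\frac1d}$. Let $\omega$ be the measure on directions given by Lebesgue measure in the coordinates $\log(u_i/u_d)$, $1\le i\le k$. It is invariant under permutations of the $d$ coordinates. For $\tau>0$ define
\[
\cR(\tau):=\left\{u:\ u_i\le n^{\frac\tau{d(d+1)}}G(u)\text{ for }1\le i\le d\right\}.
\]
In the coordinates $\log(u_i/G(u))$, $1\le i\le k$, this is a right simplex with legs $\frac{\tau\log n}{d+1}$, and $\omega$ is $d$ times Lebesgue measure. Therefore $\omega(\cR(\tau))=\tau^kW$.

For $x\in\R_{>0}^d$, let $p:=x_1\cdots x_d$, and let $v$ be the direction of $x^{-1}:=(x_1^{-1},\dots,x_d^{-1})$. Passing to logarithms gives
\begin{equation}\label{E:polar}
dx=\tfrac1d\,dp\,d\omega(v),
\end{equation}
and the same holds if $v$ is the direction of $x$. We also use the elementary formula
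\begin{equation}\label{E:volume}
\vol\left\{z\in[c,\infty)^j:\ z_1\cdots z_j\le T\right\}=\int_{c^j}^T\frac{\left(\log(p/c^j)\right)^{j-1}}{(j-1)!}\,dp\qquad\left(T\ge c^j>0\right).
\end{equation}

For a Newton polyhedron put $h_\Gamma(u):=\min_{x\in\Gamma}u\cdot x$. Let $P_\Gamma(v)$ be the product of the coordinates of the point at which the ray through $v^{-1}$ enters $\Gamma$. If $\Gamma$ has covolume at most $n$, then \eqref{E:polar} gives
\begin{equation}\label{E:Pint}
\int P_\Gamma\,d\omega=d\vol(\Gamma^c)\le NW.
\end{equation}
By H\"older's inequality, we then have
\[
J(\Gamma):=\frac1W\int_{\cR(1)}\left(\frac{P_\Gamma}N\right)^{\frac kd}d\omega\le1.
\]

\begin{proposition}\label{P:basic}
Let $\Gamma$ have covolume at most $n$. Every vertex $x$ satisfies $\prod_i(x_i+1)\le2d!\,n$, and every $u\in\R_{>0}^d$ satisfies
\begin{equation}\label{E:hbounds}
h_\Gamma(u)\le(d!\,n)^{\frac1d}G(u),\qquad h_\Gamma(u)\le dP_\Gamma(u)^{\frac1d}G(u).
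\end{equation}
\end{proposition}

\begin{proof}
We may suppose that $x_j\ge1$ for some $j$. Then $y:=x-e_j\notin\Gamma$, so every lattice point $z\in\Gamma$ has $z_i\ge y_i+1$ for some $i$. Thus $\Gamma^c$ contains the simplex $\sum_iz_i/(y_i+1)<1$, whose volume is at least $\prod_i(x_i+1)/(2d!)$.

Similarly, $\Gamma^c$ contains the simplex $u\cdot z<h_\Gamma(u)$, of volume $h_\Gamma(u)^d/(d!\,G(u)^d)$. This gives the first bound in \eqref{E:hbounds}. The second holds because this simplex contains $tu^{-1}$ for $0\le t<h_\Gamma(u)/d$.
\end{proof}

\subsection{Area vectors}

The unbounded facets of $\Gamma$ lie in the coordinate hyperplanes, and the inner unit normal $u$ of a bounded facet $F$ is positive. The {\it area vector} of $F$ is $w_F:=k!\vol_k(F)u$. Triangulating $F$ writes $w_F$ as a sum of cross products of integer vectors, so $w_F\in\N^d$. Let $\cW(\Gamma)$ be the set of these vectors.

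\begin{proposition}\label{P:Minkowski}
The set $\cW(\Gamma)$ determines $\Gamma$.
\end{proposition}

\begin{proof}
For large $B$, the facets of $\Gamma\cap[0,B]^d$ are the bounded facets of $\Gamma$, the $d$ full facets $x_i=B$ of the cube, and $d$ facets in the coordinate hyperplanes. The areas of the last $d$ are determined by the others, since the outer unit normals weighted by area sum to zero. By Minkowski's theorem \cite[Theorem 8.1.1]{Sch}, the normals and areas of the facets determine a full-dimensional polytope up to translation. The vertex $(B,\dots,B)$ fixes the translation.
\end{proof}

The next estimate is a localized form of the reversed Minkowski inequality for coconvex bodies (compare \cite{KT}), which we prove directly.

\begin{proposition}\label{P:area}
Fix $0<\gamma<1$. If $\Gamma$ has covolume at most $n$, then
\[
\frac\beta{k!}\sum_{w\in\cW(\Gamma)\cap\cR(1-\gamma)}G(w)\le\left(\frac{J(\Gamma)}d+o(1)\right)M,\qquad \beta\sum_{w\in\cW(\Gamma)}G(w)\ll M.
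\]
\end{proposition}

\begin{proof}
Let $x$ lie in the relative interior of a bounded facet $F$ with unit normal $u$ and surface measure $\sigma$. Let $v:=x^{-1}$ and $P:=P_\Gamma(v)=G(x)^d$. Computing the volume of a cone over part of $F$ in two ways gives $h_\Gamma(u)\,d\sigma=P\,d\omega(v)$. The inequality of arithmetic and geometric means gives $h_\Gamma(u)=u\cdot x\ge dG(u)P^{\frac1d}$. Hence
\begin{equation}\label{E:facet}
\frac{G(w_F)}{k!}\le\frac1d\int_{\{x^{-1}:\,x\in\operatorname{relint}F\}}P_\Gamma^{\frac kd}\,d\omega,
\end{equation}
and the domains of integration for different facets are disjoint.

Let $\mathcal B$ be the set of directions with $\max_iv_i\le n^{2d}\min_iv_i$. The set on which $\log(\max_iv_i/\min_iv_i)\le t$ has measure proportional to $t^k$, so $\omega(\mathcal B)\ll W$. Proposition \ref{P:basic} shows that $P_\Gamma(v)\le(2d!\,n)^d\min_iv_i/\max_iv_i$. Consequently the integral of $P_\Gamma^{k/d}$ outside $\mathcal B$ is $o(1)$. By \eqref{E:Pint} and H\"older's inequality, the integral over $\mathcal B$ is $O(N^{\frac kd}W)$. This proves the second claim.

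For the first claim, the directions with $P\le n^{1-\gamma/d^2}$ contribute $o(N^{\frac kd}W)$ to the sum of the integrals in \eqref{E:facet}. Suppose then that $P>n^{1-\gamma/d^2}$ and $u\in\cR(1-\gamma)$. The numbers $z_i:=u_ix_i/(G(u)G(x))$ have product one. By \eqref{E:hbounds} they are at most $(d!\,n/P)^{\frac1d}$, and so they are at least $(d!\,n/P)^{-\frac kd}$. Since $k(d+1)<d^2$, for large $n$ we get
\[
\frac{v_i}{G(v)}=\frac{u_i}{z_iG(u)}\le\left(d!\,n^{\frac\gamma{d^2}}\right)^{\frac kd}n^{\frac{1-\gamma}{d(d+1)}}\le n^{\frac1{d(d+1)}}.
\]
Thus $v\in\cR(1)$, and summing \eqref{E:facet} finishes the proof.
\end{proof}

There are at most $T(1+\log T)^k$ vectors $w\in\N^d$ with $w_1\cdots w_d\le T$. For fixed $\theta>0$, partial summation therefore gives
\begin{equation}\label{E:Piltz}
\sum_{w\in\N^d}e^{-\theta\beta G(w)}\ll\theta^{-d}M.
\end{equation}
Together with Propositions \ref{P:Minkowski} and \ref{P:area}, this yields
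\begin{equation}\label{E:crude}
c_d^*(n)\le e^{O(M)}\prod_{w\in\N^d}\left(1+e^{-\beta G(w)}\right)\le e^{O(M)}.
\end{equation}
This bound ignores the fact that the vertices are lattice points. That fact makes the directions outside $\cR(1)$ negligible, as we now show.

\begin{proposition}\label{P:thin}
Fix $0<\gamma<1$. As $\Gamma$ runs over the Newton polyhedra of covolume at most $n$, the set $\cW(\Gamma)\setminus\cR(1+\gamma)$ takes $e^{o(M)}$ values.
\end{proposition}

\begin{proof}
Call a vertex {\it thin} if one of its coordinates is at most $a:=(d!\,n)^{\frac1d}n^{-\frac{1+\gamma}{d(d+1)}}$. If $u\notin\cR(1+\gamma)$, then by \eqref{E:hbounds} every vertex minimizing $u\cdot x$ is thin. Hence the set of thin vertices determines $\cW(\Gamma)\setminus\cR(1+\gamma)$.

Andrews \cite{An} proved that a $j$-dimensional lattice polytope in $\R^j$ of volume $T$ has $O(T^{\frac{j-1}{j+1}})$ vertices. It follows that a set of lattice points in convex position, contained in an axis-parallel box in $\R^k$ with $T$ lattice points, has $O(T^{\frac{d-2}d})$ elements. (If the set has lower dimension $j$, first project its affine hull injectively onto $j$ of the coordinates.)

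By Proposition \ref{P:basic}, the vertices with $x_i=m$ lie in $O((\log n)^k)$ dyadic boxes of dimension $k$, each with $O(\frac n{m+1})$ lattice points. The number of thin vertices is therefore
\[
\ll(\log n)^k\sum_{0\le m\le a}\left(\frac n{m+1}\right)^{\frac{d-2}d}\ll a^{\frac2d}n^{\frac{d-2}d}(\log n)^k\ll n^{\alpha-\frac{2\gamma}{d^2(d+1)}}(\log n)^k.
\]
Each has $O(n^d)$ possible positions, which gives the claim.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{thm:count}}\label{sec:lower}

\subsection{A local counting problem}

We identify $\ell\in\R^d$ with the affine function $\ell(\xi):=\ell_1\xi_1+\dots+\ell_k\xi_k+\ell_d$ on $\R^k$. For a lattice $L\subset\R^d$, an {\it $L$-function} is the maximum of finitely many elements of $L$. Let $X:=\SL_d(\R)/\SL_d(\Z)$ be the space of lattices of determinant one, with invariant probability measure $\mathrm m$. Define the {\it size} and the {\it shape} of $L$ by
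\[
V(L):=(\det L)^{-\alpha},\qquad[L]:=(\det L)^{-\frac1d}L\in X.
\]
A sequence of lattices is {\it fine} if the sizes tend to infinity and the shapes converge in $X$. The covering radii along a fine sequence tend to zero.

Let $Q:=(-\frac12,\frac12)^k$ and $q(\xi):=\frac12|\xi|^2$. Let $Z(L,\eps)$ be the number of distinct restrictions to $Q$ of $L$-functions $f$ that satisfy $|f-q|\le\eps$ on $2Q$. We define
\begin{equation}\label{E:sdef}
s=s_d:=\sup\ \limsup_{\nu\to\infty}\frac{\log Z(L_\nu,\eps_\nu)}{V(L_\nu)},
\end{equation}
where the supremum runs over all fine sequences $(L_\nu)$ and all sequences $\eps_\nu\to0^+$.

For $\xi\in\R^k$, $r>0$, and a positive definite $k\times k$ matrix $H$, we rescale functions by
\[
f^{\xi,r,H}(\zeta):=r^{-2}f\left(\xi+rH^{-\frac12}\zeta\right),
\]
omitting $H$ if it is the identity. This turns $L$ into a lattice $L^{\xi,r,H}$ of determinant $r^{-d-1}(\det H)^{-\frac12}\det L$, so that
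\begin{equation}\label{E:size}
V\left(L^{\xi,r,H}\right)=(\det H)^{\frac d{d+1}}\left|rH^{-\frac12}Q\right|V(L).
\end{equation}
Define $U_v\in\SL_d(\R)$ by $(U_v\ell)(\zeta):=\ell(\zeta+v)$. Directly from the definitions,
\begin{equation}\label{E:shapes}
\begin{gathered}
\left[L^{\xi,r}\right]=\diag\left(r^{\frac1d},\dots,r^{\frac1d},r^{-\frac kd}\right)U_\xi[L],\qquad \left[L^{\xi,r,H}\right]=g_H\left[L^{\xi,r}\right],\\
L^{\xi+rH^{-1/2}v,\,r,\,H}=U_vL^{\xi,r,H},
\end{gathered}
\end{equation}
where $g_H\in\SL_d(\R)$ depends only on $H$.

We need two facts about $X$. The first is Moore's theorem \cite{Mo} that the group $\{U_v:v\in\R^k\}$ acts ergodically on $(X,\mathrm m)$. The second is the following case of \cite[Theorem 2.2]{KW}; see also \cite[Theorem 1.2]{KM}.

\begin{theorem}[Kleinbock and Weiss]\label{thm:KW}
Let $\Lambda\in X$, and let $Y$ be uniformly distributed in $Q$. As the positive numbers $b_1,\dots,b_k$ all tend to zero, the distribution of
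\[
\diag\left(b_1,\dots,b_k,(b_1\cdots b_k)^{-1}\right)U_Y\Lambda
\]
converges weakly to $\mathrm m$. In particular, this lattice lies in a given open set $\cO$ with probability at least $\mathrm m(\cO)-o(1)$.
\end{theorem}

It is essential for us that the $b_i$ may tend to zero at unrelated rates. As a first application we show that $s$ is positive. As in \cite{Ar}, we take all subsets of a large set in convex position.

\begin{proposition}\label{P:positive}
We have $s>0$.
\end{proposition}

\begin{proof}
Let $L_\nu:=\nu^{-1}\Z^d$, and let $\cO\subset X$ be open and relatively compact with $\mathrm m(\cO)>\frac12$. Choose $T$ so that every lattice of determinant $T^{-d-1}$ with shape in $\cO$ has covering radius at most $\frac1{100}$. Put $r:=T(\det L_\nu)^{\frac1{d+1}}$.

By \eqref{E:shapes} and Theorem \ref{thm:KW}, for large $\nu$ the set of $\xi\in Q$ with $[L_\nu^{\xi,r}]\in\cO$ has measure at least $\frac12$. It therefore contains points $\xi^{(1)},\dots,\xi^{(p)}$ at mutual distances at least $r$, with $p\gg r^{-k}\gg V(L_\nu)$. For each $i$ there is $\ell^{(i)}\in L_\nu$ such that
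\[
\left|\left(q-\ell^{(i)}\right)^{\xi^{(i)},r}(\zeta)-q(\zeta)\right|\le\frac{1+|\zeta|}{100}\qquad\text{for all }\zeta.
\]
Thus $q-\ell^{(i)}$ is at least $-r^2$ everywhere, at most $\frac{r^2}{100}$ at $\xi^{(i)}$, and at least $\frac{r^2}4$ at $\xi^{(j)}$ for $j\ne i$.

Fix $\eps>0$. For large $\nu$, approximating finitely many tangent planes of $q-\frac23\eps$ gives an $L_\nu$-function $f_0$ with $q-\eps\le f_0\le q-\frac\eps2$ on $2Q$. The maxima of $f_0$ with the $2^p$ subsets of the $\ell^{(i)}$ are within $\eps$ of $q$ on $2Q$, and are distinguished by their values at the $\xi^{(i)}$. Hence $\log Z(L_\nu,\eps)\gg V(L_\nu)$ for large $\nu$. Letting $\eps$ tend to zero slowly gives the claim.
\end{proof}

\subsection{Cells}

Fix $\gamma,\rho\in(0,\frac12)$, and let $I:=[1,1+\rho)^k$. Let $y\in\R^k$ have coordinates that are integer powers of $1+\rho$, and write
\[
u(\xi):=(y_1\xi_1,\dots,y_k\xi_k,1),\qquad G_y:=(y_1\cdots y_k)^{\frac1d}.
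\]
The set of directions $u(I)$ is called a {\it cell} if it is contained in $\cR(1-\gamma)$ and all $y_i\ge\log n$. The images of these sets under exchanging the last coordinate with another one are also called cells. They are treated in the same way, so we give formulas only for the first kind.

The cells are disjoint. They cover $\cR(1-\gamma)$ except for directions that lie, in logarithmic coordinates, within $O(\log\log n)$ of its boundary or of a hyperplane $u_i=u_j$. Each cell has measure $(\log(1+\rho))^k$, so the number $K$ of cells satisfies
\begin{equation}\label{E:cells}
\left((1-\gamma)^k-o(1)\right)W\le K|I|\le(1+\rho)^kW.
\end{equation}

Given a cell and $x\in\Z^d$, put
\[
\ell_x(\xi):=-\frac{u(\xi)\cdot x}{N^{\frac1d}G_y}.
\]
These functions form a lattice $L_y$ with $\det L_y=N^{-1}$ and $V(L_y)=N^\alpha$. Let $f_\Gamma$ be the maximum of $\ell_x$ over the vertices $x$ of $\Gamma$. This is an $L_y$-function, and on $\R_{>0}^k$ it equals $-h_\Gamma(u(\xi))/(N^{\frac1d}G_y)$.

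\begin{proposition}\label{P:equi}
Let $\cO\subset X$ be open. Uniformly for all cells and all $0<r\le N^{-\frac1{d+1}}\log n$,
\[
\left|\left\{\xi\in I:\ \left[L_y^{\xi,r}\right]\in\cO\right\}\right|\ge(\mathrm m(\cO)-o(1))|I|.
\]
\end{proposition}

\begin{proof}
By \eqref{E:shapes}, the shape in question is the lattice of Theorem \ref{thm:KW} with $\Lambda=\Z^d$, $Y_i=y_i\xi_i$, and
\[
b_i=\frac{r^{\frac1d}y_i}{G_y}\le(\log n)^{\frac1d}\left(\frac{n^{1-\gamma}}N\right)^{\frac1{d(d+1)}}=o(1).
\]
The lattice $U_Y\Z^d$ depends only on $Y$ modulo $\Z^k$, and $Y$ runs over a box whose sides are at least $\rho\log n$. The claim follows.
\end{proof}

\subsection{Construction of many polyhedra}

\begin{proposition}\label{P:lower}
For every real number $0<t<s$ we have
\[
\liminf_{n\to\infty}\frac{\log c_d(n)}M\ge t\,d^{-\frac d{d+1}}.
\]
In particular, \eqref{E:crude} implies that $s<\infty$.
\end{proposition}

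\begin{proof}
Fix $0<\delta<\frac1{10}$ and put $\eps:=\frac{\delta^2}{100}$. Choose a fine sequence $(L_\nu)$, with limiting shape $\Lambda_0$, and $\eps_\nu\to0$ such that $Z(L_\nu,\eps_\nu)\ge e^{tV(L_\nu)}$ for all $\nu$. We proceed in four steps.

\smallskip
{\it Step 1: Perturbing the lattice.} We claim that $\Lambda_0$ has an open neighborhood $\cO$ with the following property for all large $\nu$. If $\det L=\det L_\nu$ and $[L]\in\cO$, and if $b$ is any affine function, then there are at least $e^{tV(L)}$ $L$-functions that have distinct restrictions to $(1+\delta)Q$ and satisfy $|f-q-b|\le2\eps$ on $\frac32Q$.

Indeed, if $\cO$ is small and $\nu$ is large, then $L=gL_\nu$ with $g$ as close to the identity as we wish. Writing $g^T(\zeta,1)=c(\zeta)(\pi(\zeta),1)$, we have $(g\ell)(\zeta)=c(\zeta)\ell(\pi(\zeta))$. On $2Q$ the function $c$ is close to one and the projective map $\pi$ is close to the identity. In particular $\pi(\frac32Q)\subset2Q$ and $\pi((1+\delta)Q)\supset Q$. So $f\mapsto c\cdot(f\circ\pi)$ turns the functions counted by $Z(L_\nu,\eps_\nu)$ into $L$-functions on $\frac32Q$ that are within $\eps$ of $q$ and distinct on $(1+\delta)Q$. It remains to add an element of $L$ that is within $\eps$ of $b$ on $2Q$, which exists for large $\nu$. We discard the finitely many $\nu$ for which the claim fails.

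Now consider the convex function
\[
\varphi(\xi):=-d(\xi_1\cdots\xi_k)^{\frac1d}\qquad\left(\xi\in\R_{>0}^k\right).
\]
It is related to the hyperboloid by
\begin{equation}\label{E:phi}
N^{\frac1d}G_y\left(\varphi(\xi)-\ell_x(\xi)\right)=u\cdot x-dN^{\frac1d}G(u),\qquad u=u(\xi).
\end{equation}
Its Hessian $H$ at $(1,\dots,1)$ has diagonal entries $1-\frac1d$ and other entries $-\frac1d$, so $\det H=\frac1d$. Fix $\gamma$, and choose $\rho$ so small that, for $\xi\in I$ and small $r$, the function $\widetilde\varphi:=\varphi^{\xi,r,H}$ has the following two properties on $2Q$. The eigenvalues of its Hessian are at least $\frac12$, and $\widetilde\varphi-q$ is within $\eps$ of an affine function.

Define $r_\nu$ by $\det L_y^{\xi,r_\nu,H}=\det L_\nu$. Then $r_\nu=T_\nu N^{-\frac1{d+1}}$, where $T_\nu$ is independent of $n$ and tends to infinity with $\nu$. A {\it $\nu$-tile} is a set
\[
\xi+(1+3\delta)r_\nu H^{-\frac12}Q\qquad\text{with}\quad\left[L_y^{\xi,r_\nu,H}\right]\in\cO.
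\]
For a tile contained in $I$, put $L:=L_y^{\xi,r_\nu,H}$. The claim, with a suitable $b$, provides at least $e^{tV(L)}$ $L$-functions that are distinct on $(1+\delta)Q$ and satisfy
\begin{equation}\label{E:sandwich}
\widetilde\varphi\le f\le\widetilde\varphi+6\eps\qquad\text{on }\tfrac32Q.
\end{equation}

\smallskip
{\it Step 2: Packing the cells.} We show that, for large $n$ and every cell, $I$ contains disjoint tiles of total measure at least $(1-3\delta)|I|$. In this step we measure distances in the norm $\|H^{\frac12}\xi\|_\infty$. A $\nu$-tile is then a ball of radius between $\frac{r_\nu}2$ and $r_\nu$.

By Moore's theorem there is $R$ such that the open set $\bigcup_{v\in RQ}U_{-v}\cO$ has measure greater than $1-\delta$. Fix $\nu$. By \eqref{E:shapes} and Proposition \ref{P:equi}, for large $n$ every point of $I$ outside an exceptional set of measure $\delta|I|$ is within $Rr_\nu$ of the center of a $\nu$-tile.

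Choose indices $\nu_1,\dots,\nu_p$ such that the ratios $T_{\nu_j}/T_{\nu_{j+1}}$ are large in terms of $R$ and $\delta$. Put $F_0:=I$. Obtain $F_j$ by removing from $F_{j-1}$ a maximal disjoint family of $\nu_j$-tiles contained in it. The points of $F_{j-1}$ within $(R+1)r_{\nu_j}$ of an earlier tile or of the boundary of $I$ have measure at most $\delta|I|$. Every other point of $F_{j-1}$ that is not exceptional is within $Rr_{\nu_j}$ of the center of a $\nu_j$-tile contained in $F_{j-1}$. By maximality, it is within $(R+2)r_{\nu_j}$ of the center of a chosen one. Therefore
\[
|F_{j-1}|-|F_j|\ge(2R+4)^{-k}\left(|F_{j-1}|-2\delta|I|\right).
\]
If $p$ is large in terms of $R$ and $\delta$, then $|F_p|\le3\delta|I|$.

\smallskip
{\it Step 3: Gluing.} For each chosen tile of each cell, select one of the functions $f$ in \eqref{E:sandwich}. Among the lattice elements $\ell$ whose maximum is $f$, keep those that attain the maximum at some $\zeta_0\in(1+\delta)Q$. The convex function $\psi:=\widetilde\varphi-\ell$ satisfies $\psi(\zeta_0)\le0$ and $\psi\ge-6\eps$ on $\frac32Q$. For $|\zeta-\zeta_0|=\delta$, the lower bound on the Hessian gives
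\[
\psi(\zeta)\ge2\psi\left(\frac{\zeta+\zeta_0}2\right)-\psi(\zeta_0)+\frac{\delta^2}8\ge\frac{\delta^2}8-12\eps>0.
\]
By convexity, $\psi>0$ on the whole of its domain outside $(1+3\delta)Q$. The element $\ell$ comes from a point $x\in\Z^d$, and by \eqref{E:phi}
\begin{equation}\label{E:outside}
u\cdot x>dN^{\frac1d}G(u)\qquad\text{for all directions $u$ outside the tile.}
\end{equation}
Letting $u$ tend to $e_i$ shows that $x\in\N_0^d$.

Let $\Gamma$ be the smallest Newton polyhedron that contains all of the kept points $x$ and the set
\[
S_n:=\left\{x\in\N_0^d:\ u\cdot x\ge dN^{\frac1d}G(u)\text{ for all }u\in\cR(1)\right\}.
\]
On a given tile, the points of $S_n$ and the points kept for other tiles satisfy $\ell_x\le\varphi$, by \eqref{E:phi} and \eqref{E:outside}. By \eqref{E:sandwich}, the rescaling of $f_\Gamma$ therefore agrees with the selected function on $(1+\delta)Q$. So different selections give different polyhedra. By \eqref{E:size}, \eqref{E:cells}, and Step 2, the logarithm of their number is at least
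\begin{equation}\label{E:many}
t\,d^{-\frac d{d+1}}\frac{1-3\delta}{(1+3\delta)^k}\left((1-\gamma)^k-o(1)\right)M.
\end{equation}

\smallskip
{\it Step 4: The colength.} Let $x\in\N_0^d\setminus S_n$, so that $u\cdot x<dN^{\frac1d}G(u)$ for some $u\in\cR(1)$. Then $x_1\cdots x_d<N$. Moreover $x_i<da_i$, where the numbers $a_i:=N^{\frac1d}G(u)/u_i$ have product $N$ and are at least $a:=N^{\frac1d}n^{-\frac1{d(d+1)}}$. Hence $\prod_i(x_i+a)\le(d+1)^dN$.

If all $x_i\ge a$, then the cube $x-[0,1)^d$ lies in the set where $z_i\ge a-1$ for all $i$ and $z_1\cdots z_d\le N$. By \eqref{E:volume}, the number of these points is at most
\[
\frac N{k!}\left(\log\frac N{(a-1)^d}\right)^k=(1+o(1))n.
\]
If some $x_j<a$, then the cube $x+[a,a+1)^d$ lies in the set where $z_j\le3a$, all $z_i\ge a$, and $z_1\cdots z_d\le(2d+2)^dN$. Applying \eqref{E:volume} to the other $k$ coordinates shows that there are $O(N(\log n)^{k-1})=o(n)$ such points.

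Thus all the polyhedra counted in \eqref{E:many} have colength at most $(1+o(1))n$. Given a large integer $n'$, we apply this with $n:=\lfloor(1-\delta)n'\rfloor$. By Proposition \ref{P:mono}, there are at most $(n'+1)c_d(n')$ polyhedra of colength at most $n'$. Using \eqref{E:M} and letting $\delta$ and $\gamma$ tend to zero completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:count}, Theorem \ref{thm:shape}, and Corollary \ref{cor:facets}}\label{sec:upper}

We now know that $0<s<\infty$. By \eqref{E:sdef} and compactness, for every compact $\cK\subset X$ and every $\eta>0$ there is $\eps>0$ such that
\begin{equation}\label{E:uniform}
Z(L,\eps)\le e^{(s+\eta)V(L)}\qquad\text{if }[L]\in\cK\text{ and }V(L)\ge\eps^{-1}.
\end{equation}
We use \eqref{E:uniform} in the directions where $f_\Gamma$ is nearly quadratic, and a product as in \eqref{E:crude} in the remaining ones.

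\subsection{A local upper bound}

The Monge--Amp\`ere measure of a convex function $f$ is $\mu_f(E):=|\partial f(E)|$, where $\partial f$ is the subdifferential. Its restriction to an open set depends only on the restriction of $f$, and it is unchanged if an affine function is added to $f$. Under locally uniform convergence of $f$, the quantity $\mu_f(E)$ is lower semicontinuous for open $E$ and upper semicontinuous for compact $E$ \cite[Section 1.2]{Gu}. By Alexandrov's theorem \cite[Section 6.4]{EG}, $f$ has a second order Taylor expansion at almost every point $\xi$. At such a point, rescaling and semicontinuity give
\begin{equation}\label{E:density}
\lim_{r\to0}r^{-k}\mu_f\left(\xi+r\overline Q\right)=\det D^2f(\xi).
\end{equation}
In particular, $\det D^2f$ is the density of the absolutely continuous part of $\mu_f$.

If $f$ is an $L$-function, then $\mu_f$ consists of finitely many atoms. Suppose that there is an atom of mass $a$ at $\xi$. The elements of $L$ attaining the maximum at $\xi$ span a polytope with normal $(\xi,1)$, whose projection to the first $k$ coordinates has volume $a$. Triangulating it writes $k!\,a(\xi,1)$ as a sum of cross products of vectors of $L$. Hence $(\xi,a)$ belongs to
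\[
\cA(L):=\left\{(\xi,a)\in\R^k\times\R_{>0}:\ k!\,a(\xi,1)\in(\det L)L^*\right\},
\]
where $L^*$ is the dual lattice. For bounded $E\subset\R^k$ and $\theta>0$ put
\[
\Pi_L(E,\theta):=\sum_{(\xi,a)\in\cA(L),\ \xi\in E}e^{-\theta V(L)a}.
\]
Expanding the product of the factors $1+e^{-\theta V(L)a}$ shows that the $L$-functions with $\mu_f(E)\le A$ give at most
\begin{equation}\label{E:free}
\exp\left(\theta V(L)A+\Pi_L(E,\theta)\right)
\end{equation}
different measures $\mu_f|_E$.

The vectors $k!\,V(L)a(\xi,1)$ are the points with positive last coordinate in the lattice $\widehat L:=V(L)(\det L)L^*$, which has determinant $V(L)^{-1}$. So $\Pi_L(E,\theta)/V(L)$ is a Riemann sum for the integral of $e^{-\theta z_d/k!}$ over the cone on $E\times\{1\}$. For a fixed Jordan measurable set $E$, we conclude that
\begin{equation}\label{E:Riemann}
\Pi_L(E,\theta)=\left(k!^{\,d+1}\theta^{-d}|E|+o(1)\right)V(L)
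\end{equation}
as the covering radius of $\widehat L$ tends to zero. This applies in particular if $V(L)\to\infty$ while $[L]$ stays in a compact set. Finally, $(\xi+r\zeta,a)\in\cA(L)$ if and only if $(\zeta,r^{-k}a)\in\cA(L^{\xi,r})$, and we have
\begin{equation}\label{E:invariance}
V\left(L^{\xi,r}\right)\mu_{f^{\xi,r}}(Q)=V(L)\mu_f(\xi+rQ),\qquad \Pi_{L^{\xi,r}}(Q,\theta)=\Pi_L(\xi+rQ,\theta).
\end{equation}

Let $\cM(L,B)$ be the set of measures $\mu_f|_Q$, where $f$ runs over the $L$-functions that are within $B$ of some affine function on $2Q$. Set
\[
\Psi(\theta):=\max_{x\ge0}\left(sx^{\frac d{d+1}}-\theta x\right).
\]

\begin{proposition}\label{P:local}
Let $\cK\subset X$ be compact, and let $B,\theta,\eta>0$. If $[L]\in\cK$ and $V(L)$ is sufficiently large, then
\[
\sum_{\mu\in\cM(L,B)}e^{-\theta V(L)\mu(Q)}\le e^{(\Psi(\theta)+\eta)V(L)}.
\]
\end{proposition}

\begin{proof}
By compactness we may let $L$ run through a fine sequence, with limiting shape $\Lambda$. Write $V:=V(L)$. After subtracting an element of $L$, we may assume that $|f|\le B+1$ on $2Q$. The convex functions on $2Q$ with this bound form a compact set $\mathcal C$ for locally uniform convergence. They are uniformly Lipschitz on $Q$, so $\mu_f(Q)\le B'$ on $\mathcal C$ for some $B'$.

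Fix $\phi\in\mathcal C$ and put $\Delta:=\det D^2\phi$. We show that, for large $V$, the $L$-functions in some neighborhood of $\phi$ give at most
\begin{equation}\label{E:near}
\exp\left(V\left(s\int_Q\Delta^{\frac d{d+1}}+2\eta\right)\right)
\end{equation}
measures on $Q$. By lower semicontinuity we can also arrange that $\mu_f(Q)\ge\int_Q\Delta-\eta$ in this neighborhood. Its contribution to the sum is then at most $e^{(\Psi(\theta)+(2+\theta)\eta)V}$. Since finitely many such neighborhoods cover $\mathcal C$ and $\eta$ is arbitrary, this proves the proposition.

Call an open parallelepiped $E\subset Q$ {\it admissible} if, for large $V$, the $L$-functions in some neighborhood of $\phi$ give at most $\exp(V\int_E(s\Delta^{\frac d{d+1}}+\eta))$ measures on $E$. We claim that almost every $\xi\in Q$ is the center of arbitrarily small, mutually homothetic, admissible parallelepipeds.

For an open set $\cO\subset X$, Theorem \ref{thm:KW} shows that the points $\xi\in Q$ with $[\Lambda^{\xi,1/j}]\in\cO$ for infinitely many $j\in\N$ have measure at least $\mathrm m(\cO)$. Thus for almost every $\xi$ there is a sequence $r\to0$ along which $[\Lambda^{\xi,r}]$ stays in a compact set. We may also assume that $\phi$ has a second order expansion at $\xi$, with Hessian $H$, and that $\xi$ is a Lebesgue point of $\Delta^{\frac d{d+1}}$. Let $\eta'>0$ be small.

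Suppose first that $\det H>0$. Choose a compact set whose interior contains $[\Lambda^{\xi,r,H}]$ for all $r$ in the sequence, and let $\eps$ be given by \eqref{E:uniform} for this set and $\eta'$. Fix a small $r$ in the sequence, so that $\phi^{\xi,r,H}-q$ is within $\frac\eps3$ of an affine function on $2Q$. If $f$ is close to $\phi$ and $V$ is large, then $f^{\xi,r,H}$ minus a suitable element of $L^{\xi,r,H}$ is within $\eps$ of $q$ on $2Q$. By \eqref{E:size} and \eqref{E:uniform}, the number of measures on $E:=\xi+rH^{-\frac12}Q$ is at most
\[
\exp\left((s+\eta')(\det H)^{\frac d{d+1}}|E|V\right).
\]
So $E$ is admissible if $\eta'$ and $r$ are small.

If $\det H=0$, let $E:=\xi+rQ$. For small $r$, \eqref{E:density} and upper semicontinuity give $\mu_f(E)\le\eta'|E|$ for $f$ near $\phi$. By \eqref{E:free} and \eqref{E:Riemann}, for any fixed $\theta'>0$ the number of measures on $E$ is at most $\exp((\theta'\eta'+O(\theta'^{-d}))|E|V)$. Taking $\theta'$ large and then $\eta'$ small shows that $E$ is admissible. This proves the claim.

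After discarding a set of points $\xi$ of arbitrarily small measure, the parallelepipeds have bounded eccentricity. Vitali's covering theorem then gives finitely many disjoint admissible parallelepipeds whose complement $E_0$ in $Q$ has arbitrarily small measure. By \eqref{E:free} and \eqref{E:Riemann}, the number of measures on $E_0$ is at most
\[
\exp\left(\left(\theta'B'+O\left(\theta'^{-d}|E_0|\right)+o(1)\right)V\right).
\]
This is at most $e^{\eta V}$ if we take first $\theta'$ and then $|E_0|$ small. Multiplying the bounds gives \eqref{E:near}.
\end{proof}

\begin{remark}
The integral in \eqref{E:near} is an affine surface area, written in terms of the support function. For convex lattice polygons, the role of affine length as an entropy was found by Vershik \cite{Ve} and B\'ar\'any \cite{Ba2}.
\end{remark}

\subsection{The global upper bound}

\begin{proposition}\label{P:upper}
Fix $0<\kappa\le1$. The number of Newton polyhedra of covolume at most $n$ with $J(\Gamma)\le\kappa$ is at most
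\[
\exp\left(\left(s\left(\frac\kappa d\right)^{\frac d{d+1}}+o(1)\right)M\right).
\]
\end{proposition}

\begin{proof}
Fix $\theta,\theta'>0$ and small $\gamma,\rho,\eta>0$, and form the cells as before. Let $r$ be the largest number not exceeding $N^{-\frac1{d+1}}\log n$ for which $\rho/r$ is an integer. For each cell, divide $I$, up to boundaries, into open cubes $\xi+rQ$, which we call {\it blocks}. There are $K(\rho/r)^k=o(M)$ blocks in total. The lattice $L_y^{\xi,r}$ of a block has size $r^kN^\alpha\sim(\log n)^k$.

\smallskip
{\it Regular blocks.} Let $\cO\subset X$ be open and relatively compact with $\mathrm m(\cO)>1-\eta$, and let $\cK$ be the closure of $\bigcup_{v\in Q}U_{-v}\cO$. A block is {\it regular} if $[L_y^{\xi,r}]\in\cK$. By \eqref{E:shapes}, a block that is not regular contains no point $\xi'$ with $[L_y^{\xi',r}]\in\cO$. Proposition \ref{P:equi} shows that such blocks form a proportion at most $\eta$.

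\smallskip
{\it Tame blocks.} A block is {\it tame} for $\Gamma$ if $f_\Gamma^{\xi,r}$ is within $B$ of an affine function on $2Q$. We show that $B$ can be chosen independently of $n$ and $\Gamma$ so that at most a proportion $2\eta$ of the blocks are not tame.

By \eqref{E:Pint} and \eqref{E:hbounds} we have $\int(h_\Gamma/G)^d\,d\omega\le d^dNW$. Hence all but $\eta K$ of the cells contain a point at which $|f_\Gamma|\le B_1$, where $B_1$ is independent of $n$ and $\Gamma$. Consider such a cell. The function $h_\Gamma$ is nonnegative, homogeneous, and nondecreasing in each coordinate, so $|f_\Gamma|\le3B_1$ on $(0,3)^k$. By convexity, $f_\Gamma$ has a Lipschitz constant $B_2\ll B_1$ on $[\frac12,2]^k$. For a block with center $\xi$ put
\[
\delta_i:=r^{-2}\left(f_\Gamma(\xi+kre_i)+f_\Gamma(\xi-kre_i)-2f_\Gamma(\xi)\right)\ge0.
\]
Along a row of $\rho/r$ blocks in the direction $e_i$, the sum of the $\delta_i$ telescopes and is at most $2k^2B_2/r$. Therefore $\sum_i\delta_i\le B:=2k^3B_2/(\rho\eta)$ for all but a proportion $\eta$ of the blocks of the cell. For these blocks, subtract from $f_\Gamma^{\xi,r}$ a supporting affine function at the origin. The result is nonnegative and convex, and is at most $B$ at the points $\pm ke_i$. Their convex hull contains $2Q$, so the block is tame.

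\smallskip
{\it Splitting the area vectors.} For each $\Gamma$, the set $\cG$ of regular tame blocks contains a proportion at least $1-3\eta$ of all blocks. There are $e^{o(M)}$ choices for $\cG$, and we fix one. Write $\cW(\Gamma)=\cW_1\cup\cW_2\cup\cW_3$. Here $\cW_1$ consists of the vectors whose directions lie in a block of $\cG$, the set $\cW_2$ consists of the other vectors in $\cR(1+\gamma)$, and $\cW_3$ is the rest. By Proposition \ref{P:Minkowski} it suffices to count these three sets. By Proposition \ref{P:thin}, there are $e^{o(M)}$ possibilities for $\cW_3$.

For a cell, the lattice $\widehat{L_y}$ consists of the vectors
\[
\beta G_y\left(\frac{w_1}{y_1},\dots,\frac{w_k}{y_k},w_d\right)\qquad\left(w\in\Z^d\right).
\]
Its covering radius tends to zero uniformly in the cell, because $y_i\ge1$ and $G_y=\prod_{i\le k}(y_i/G_y)\le n^{(1-\gamma)\alpha/d}$. So \eqref{E:Riemann} applies to $L_y$. The pairs $(\xi,a)\in\cA(L_y)$ with $\xi\in I$ correspond to the vectors $w\in\N^d$ with direction in the cell, by $w=w_du(\xi)$ and
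\[
V(L_y)a=\lambda(w):=\frac{\beta G_yw_d}{k!}\le\frac{\beta G(w)}{k!}.
\]
A facet with area vector $w$ projects onto a set of volume $w_d/k!$ in the first $k$ coordinates. Hence the atoms of $\mu_{f_\Gamma}$ in $I$ correspond exactly to the vectors of $\cW(\Gamma)$ in the cell. For $w$ outside all cells, put $\lambda(w):=\beta G(w)/k!$.

\smallskip
{\it Counting $\cW_1$.} Proposition \ref{P:area} gives $\sum_{w\in\cW_1}\lambda(w)\le(\frac\kappa d+o(1))M$. Apply Proposition \ref{P:local} to each block of $\cG$ and multiply. By \eqref{E:invariance} and \eqref{E:cells}, the number of possibilities for $\cW_1$ is at most
\begin{equation}\label{E:W1}
\exp\left(\left(\frac{\theta\kappa}d+(\Psi(\theta)+\eta)(1+\rho)^k+o(1)\right)M\right).
\end{equation}

\smallskip
{\it Counting $\cW_2$.} Proposition \ref{P:area} also gives $\sum_{w\in\cW_2}\lambda(w)\ll M$. As in \eqref{E:free}, there are at most $\exp(O(\theta'M)+\Sigma)$ possibilities for $\cW_2$. Here $\Sigma$ is the sum of $e^{-\theta'\lambda(w)}$ over all $w\in\N^d$ that lie in $\cR(1+\gamma)$ but in no block of $\cG$.

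The contribution of a cell to $\Sigma$ is $\Pi_{L_y}(I,\theta')$ minus the sum of $\Pi_{L_y^{\xi,r}}(Q,\theta')$ over its blocks in $\cG$. These blocks are regular, so \eqref{E:Riemann} applies uniformly to every term. The cells therefore contribute $O(\theta'^{-d}\eta M)$ in total.

For $w$ outside the cells, compare the summand with an integral over $w+[0,1)^d$. On this cube each coordinate changes by a factor of at most two. The directions that occur thus lie within a bounded logarithmic distance of the part of $\cR(1+\gamma)$ not covered by cells, and so they form a set of measure $O(\gamma W)$. By \eqref{E:polar}, these $w$ contribute
\[
\ll\gamma W\int_0^\infty\exp\left(-\frac{\theta'\beta p^{\frac1d}}{2k!}\right)dp\ll\theta'^{-d}\gamma M.
\]
Hence the number of possibilities for $\cW_2$ is at most
\begin{equation}\label{E:W2}
\exp\left(O\left(\theta'+\theta'^{-d}(\eta+\gamma)\right)M\right).
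\end{equation}

\smallskip
We multiply \eqref{E:W1} and \eqref{E:W2} and let $n\to\infty$. We then let $\gamma,\rho,\eta\to0$, and finally $\theta'\to0$. The resulting coefficient of $M$ is $\frac{\theta\kappa}d+\Psi(\theta)$. If $\theta$ is the derivative of the concave function $sx^{\frac d{d+1}}$ at $x=\frac\kappa d$, then this equals $s(\frac\kappa d)^{\frac d{d+1}}$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Combine \eqref{E:compare}, Proposition \ref{P:lower}, and Proposition \ref{P:upper} with $\kappa=1$. This gives
\[
\log c_d(n)\sim\log c_d^*(n)\sim s\,d^{-\frac d{d+1}}M.
\]
Inserting \eqref{E:M} yields the theorem with the constant \eqref{E:Cd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Let $D_n'$ be the set of $x\in\R_{>0}^d$ with $x^{-1}\in\cR(1)$ and $x_1\cdots x_d\le N$. By \eqref{E:polar}, its volume is $n$. For large $n$ we have $N\le n$, so $D_n\subset D_n'$, and \eqref{E:volume} gives $\vol(D_n)\sim n$.

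Suppose that $\Gamma$ has colength $n$ and $\vol(\Gamma^c\triangle D_n)>\eps n$, where we may take $\eps<1$. Since $\vol(\Gamma^c)\le\vol(D_n')$, we have $\vol(\Gamma^c\triangle D_n')\le2\vol(D_n'\setminus\Gamma^c)$. Writing $p:=P_\Gamma/N$, we obtain for large $n$ that
\[
\frac1W\int_{\cR(1)}\max(1-p,0)\,d\omega=\frac{\vol(D_n'\setminus\Gamma^c)}n\ge\frac\eps3.
\]
For $p\ge0$, concavity and Taylor's theorem give
\[
p^{\frac kd}\le1+\frac kd(p-1)-\frac k{2d^2}\max(1-p,0)^2.
\]
We average this over $\cR(1)$. By \eqref{E:Pint} and the Cauchy--Schwarz inequality, $J(\Gamma)\le1-\frac{k\eps^2}{18d^2}$. The claim follows by comparing Proposition \ref{P:upper} with Theorem \ref{thm:count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:facets}]
Since $1\le x+e^{-x}$, Proposition \ref{P:area} and \eqref{E:Piltz} show that the number of bounded facets is at most
\[
\beta\sum_{w\in\cW(\Gamma)}G(w)+\sum_{w\in\N^d}e^{-\beta G(w)}\ll M.
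\]
This proves the first assertion for large $n$, and hence for all $n\ge2$ after enlarging $b_d$.

Next let $0<z<1$ and $\theta,\delta>0$. As in \eqref{E:crude}, the number of polyhedra of covolume at most $n$ with at most $\delta M$ bounded facets is at most
\[
z^{-\delta M}e^{O(\theta M)}\prod_{w\in\N^d}\left(1+ze^{-\theta\beta G(w)}\right)\le\exp\left(\left(\delta\log\frac1z+O\left(\theta+z\theta^{-d}\right)\right)M\right).
\]
Choose $\theta$, then $z$, and then $\delta$ small. The coefficient of $M$ is then less than $s\,d^{-\frac d{d+1}}$, and Theorem \ref{thm:count} gives the second assertion.
\end{proof}

\section{The constant and finer asymptotics}\label{sec:questions}

The constant $s_d$ enters our arguments only through its definition \eqref{E:sdef}. For $d=2$, any finite set of pairwise nonparallel vectors in $\N^2$ is the set of area vectors of a Newton polygon. For $d\ge3$, a polyhedron with integral area vectors need not have integral vertices, and $s_d$ reflects the cost of this extra condition. Proposition \ref{P:thin} shows that the condition also restricts the directions that matter. Indeed, the sum \eqref{E:Piltz} receives its main contribution from the directions with $\min_iu_i\ge\beta G(u)$, which for $d\ge3$ form a much larger set than $\cR(1)$.

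Two questions remain. The first is to evaluate $s_3$, or to give a convergent procedure for computing it. The second is to obtain an error term in Theorem \ref{thm:count}. An effective form of Theorem \ref{thm:KW} is available \cite{KM}, but the compactness argument in Proposition \ref{P:local} and the definition of $s_d$ would also have to be made quantitative.

\end{document}
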